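\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Fragmentation of Bose--Einstein Condensates in the Large Deviations Regime with Applications to Queuing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider independent geometric occupation numbers with quenched random parameters, conditioned on $k$ linear large deviations constraints. Merhav and Kafri found seven phases for $k=2$, assuming that the condensing state stays fixed as the thresholds vary. We allow this state to move, take any $k$, and determine the microscopic structure of the condensate. It breaks into a random number of macroscopic fragments, at most one per active constraint. We prove that this number has an explicit limit law, whose generating function is a ratio of two determinants, and that the shares of the fragments at each condensing state are uniform on a simplex. For isotropic weights, the number of fragments is one plus a binomial variable whose success probability is the condensate fraction. We also find the subextensive term that the condensate contributes to the logarithm of the probability, together with its limit law. Applications to queuing networks are discussed.
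\end{abstract}

\section{Introduction}

A rare event in a large system may be produced by a small change in many components, or by a macroscopic change in a few. The second mechanism is called condensation. Merhav and Kafri \cite{MK} pointed out that it occurs for independent geometric variables, such as the queue lengths of a Jackson network, as a counterpart of Bose--Einstein condensation (BEC). For two simultaneous constraints, they derived a diagram with seven phases, one of which they called two--dimensional condensation. Their derivation requires the condensing state to be fixed, or to take finitely many values.

The rate function of such problems is understood in considerable generality \cite{Najim,MNP}, and its affine parts have been linked to singular components of the conditioned system \cite{Leonard,Gross}. These results identify the excess that the bulk cannot carry, but not how individual sites share it. Localization under several nonlinear constraints on identically distributed variables is studied in \cite{SEM,Nam}. With site disorder, the host of the condensate is determined in \cite{MMU} for one constraint. It is studied heuristically and numerically in \cite{BM} for two constraints, where a single host is assumed. Condensates occupying more than one mode appear in models with a regular spectrum and additional conserved quantities \cite{PSL,SN}. To our knowledge, the law of the number of condensing sites has not been obtained before.

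In this paper, we obtain this law for any number of constraints and for moving condensing states, together with the law of the shares. Although these quantities are decided by a few extreme sites, their limit laws depend on the disorder only through a susceptibility matrix and a curvature matrix for each condensing state. The single--site picture of \cite{MK} is recovered when the curvature matrix vanishes.

The proof uses the Poisson scaling limit of a random convex hull, which is known in stochastic geometry \cite{CSY,GKT}. A related passage of active constraints from a Poisson limit to a finite sample appears in \cite{Henze}, for smallest enclosing balls. The new steps here are the reduction of the conditioned system to a quadratic program over this limit, and the computation of the law of its solution.

The paper is organized as follows. Section 2 describes the results informally. Section 3 sets up the Chernoff bound and the phases for $k$ constraints. Section 4 analyzes the condensed phases and ends with the main theorem. Section 5 contains applications, and an auxiliary estimate is proved in the Appendix.

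\section{Informal Illustration of the Results}

Let $n_1,\ldots,n_M$ be independent, with
\[
P(n_i=n)=(1-p_i)p_i^n,\qquad p_i=e^{-\eps_i},\qquad n=0,1,2,\ldots
\]
Site $i$ carries a weight vector $a_i\in\R^k$. For a vector of thresholds $U\in\R^k$, the event of interest is
\[
\bX=\{Y\ge MU\},\qquad Y=\sum_i a_in_i,
\]
where the inequality is coordinatewise. We call $\eps_in_i$ the \emph{load} of site $i$, and we write $b_i=a_i/\eps_i$.

For example, let site $i$ be a queue with throughput $\lambda_i$ and service rate $\mu_i$, so that $p_i=\lambda_i/\mu_i$. The choice $a_i=(1,1/\mu_i)$ constrains the number of customers and the estimated total waiting time. In the tandem model of \cite{MK}, all $\lambda_i$ are equal, and the points $b_i$ lie on a curve. If both rates vary from queue to queue, these points fill a planar region. Suppose that this region is smooth and convex.

The Chernoff parameter $\theta$ defines a line $\theta\cdot b=1$, which the points $b_i$ may not cross. Condensation begins when the line reaches them, and the point of contact moves along the boundary as $U$ varies. On a fine scale, the line rests on the polygon spanned by the $b_i$. If it rests on a vertex, one queue is jammed. If it rests on an edge, two queues are jammed. We will show that, when both constraints are active,
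\begin{equation}\label{two}
\Prob\{\text{two jammed queues}\}\longrightarrow\frac{\rho W}{H+\rho W}.
\end{equation}
Here $\Prob$ refers to the random rates, $\rho$ is the condensed load per site, $W$ is proportional to the radius of curvature of the region at the contact point, and $H$ measures the response of the bulk to a rotation of the line. When two queues are jammed, the share of either one is uniform on $(0,1)$. Thus the jam has one piece near the onset of condensation, and typically two pieces deep in the condensed phase.

With $k$ active constraints, the hyperplane may rest on a face of any dimension, and each of the $k-1$ tangential directions contributes an independent Bernoulli variable. For rotation--invariant weights, the number $N$ of fragments satisfies, in distribution,
\begin{equation}\label{binom}
N\longrightarrow 1+\mathrm{Binomial}\left(k-1,\;1-\frac{U_c}{|U|}\right),
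\end{equation}
where $U_c$ is the critical value of $|U|$.

\section{Any Number of Constraints}

Throughout, the pairs $(\eps_i,b_i)$ are i.i.d.\ copies of a pair $(\eps,b)$ with compact support in $(0,\infty)\times\R^k$. We assume that the support $K$ of $b$ spans $\R^k$ and contains a point with positive coordinates. The symbols $\Prob$ and $\E$ refer to this disorder, while $P$ is the law of $\{n_i\}$ for given disorder. Positive constants $C$ and $c$ do not depend on $M$ and may change from line to line.

For $g>0$, define
\[
\psi_\eps(g)=-\ln(1-e^{-\eps g}),\qquad
\ell_\eps(g)=-\psi_\eps'(g)=\frac{\eps}{e^{\eps g}-1},\qquad
\chi_\eps(g)=\psi_\eps''(g),
\]
and set $\psi_\eps(g)=\infty$ for $g\le0$. Then $0<\ell_\eps(g)\le1/g$ and $0<\chi_\eps(g)\le1/g^2$. With the \emph{gaps} $g_i=1-\theta\cdot b_i$, the Chernoff exponent is
\[
F_M(\theta)=\theta\cdot U-\frac1M\sum_i[\psi_{\eps_i}(g_i)-\psi_{\eps_i}(1)],\qquad\theta\ge0.
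\]
The fugacities of \cite{MK} are the exponentials of the coordinates of $\theta$.

For large $M$, the $b_i$ span $\R^k$, and some site $i_0$ has all its weights above a fixed positive constant. Hence $F_M$ is strictly concave on a uniformly bounded domain, and it has a unique maximizer $\theta_M$. Let $Q$ be the tilted product measure, with parameters $e^{-\eps_ig_i}$ evaluated at $\theta_M$. Denote its means by $m_i$, and put $x_i=\eps_im_i/M=\ell_{\eps_i}(g_i)/M$. The optimality conditions are
\begin{equation}\label{kktM}
\sum_ix_ib_i\ge U,\qquad\theta_M\cdot\Big(\sum_ix_ib_i-U\Big)=0,
\end{equation}
and the two measures are related by
\begin{equation}\label{tilt}
P(n)=Q(n)\exp\{-MF_M(\theta_M)-\theta_M\cdot(Y-MU)\}.
\end{equation}

By (\ref{kktM}), $\sum_ix_i=\theta_M\cdot U+\sum_ix_ig_i\le C$, so $m_i\le CM$. The estimate in the Appendix then shows that $Y$ is within distance $C$ of its $Q$--mean with $Q$--probability at least $M^{-C}$. By (\ref{kktM}) and (\ref{tilt}), this event has $P$--probability at least $M^{-C}e^{-MF_M(\theta_M)}$. Adding a fixed number of particles at site $i_0$ maps it injectively into $\bX$, at the cost of a constant factor. Since $\theta_M\cdot(Y-MU)\ge0$ on $\bX$, we obtain
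\begin{equation}\label{chern}
M^{-C}e^{-MF_M(\theta_M)}\le P(\bX)\le e^{-MF_M(\theta_M)}.
\end{equation}
Using (\ref{tilt}) again, for every event $\mathcal E$ and every $u>0$,
\begin{equation}\label{transfer}
P(\mathcal E\mid\bX)\le M^CQ(\mathcal E),\qquad
P\{\theta_M\cdot(Y-MU)>u\mid\bX\}\le M^Ce^{-u}.
\end{equation}

The rate function takes the known form \cite{Najim}
\[
J(U)=\max_{\theta\ge0}F(\theta),\qquad
F(\theta)=\theta\cdot U-\E[\psi_\eps(1-\theta\cdot b)-\psi_\eps(1)],
\]
with a unique maximizer $\theta^*$. To see this, note that for $0<\tau<1$, almost surely, $F_M(\tau\theta^*)\to F(\tau\theta^*)\ge\tau F(\theta^*)$. On the other hand, if $\theta_M\to\bar\theta$ along a subsequence, then $\limsup F_M(\theta_M)\le F(\bar\theta)$, because $\psi$ is non--negative and lower semicontinuous. Thus $F_M(\theta_M)\to J(U)$ and $\theta_M\to\theta^*$.

Let $\gamma=1-\theta^*\cdot b$ and $\gamma_i=1-\theta^*\cdot b_i$. If $\gamma>0$ throughout $K$, the $m_i$ are bounded, and (\ref{transfer}) gives $\max_in_i=O(\ln M)$ with conditional probability tending to one. There is then no condensation.

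Otherwise, we call the zeros of $\gamma$ in $K$ \emph{contact points}. They are the condensing states. Let $A=\{l:\theta_l^*>0\}$ be the set of active constraints, let $d=|A|$, and let $V\subset\R^k$ be the corresponding coordinate subspace. If the contact points are $c_1,\ldots,c_s$ and $\E[1/\gamma]<\infty$, the optimality condition for $\theta^*$ reads
\begin{equation}\label{kkt}
U=\E[\ell_\eps(\gamma)b]+\sum_{j=1}^s\rho_jc_j-\sigma,
\end{equation}
where $\rho_j\ge0$, $\sigma\ge0$, and $\sigma_l=0$ for $l\in A$. The three terms are the bulk, the condensate, and the slack of the inactive constraints.

We call $U$ \emph{regular} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] There are $s\ge1$ contact points, and their projections on $V$ are linearly independent. In (\ref{kkt}), all $\rho_j$ are positive, and $\sigma_l>0$ for all $l\notin A$.
\item[(R2)] For a common exponent $\alpha>1$, each $c_j$ is of one of two kinds.

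\emph{Round:} near $c_j$, the set $K$ is a region bounded by a $C^2$ hypersurface with positive principal curvatures, and $b$ has density $f(b)\,\mathrm{dist}(b,\partial K)^\beta$. Here $f$ is continuous and positive, and $\beta=\alpha-(k+1)/2>-1$.

\emph{Sharp:} near $c_j$, we have $|b-c_j|\le C\gamma$ on $K$, and $\Prob\{\gamma\le x,\ b\text{ near }c_j\}\sim\kappa_jx^\alpha$ as $x\downarrow0$, with $\kappa_j>0$.
\end{enumerate}
The strict inequalities in (R1) exclude the boundaries between phases. Note that for $k\ge2$, a round contact allows $\beta=0$. The density need not vanish anywhere, which is why a continuum of condensing states is possible.

\section{The Condensed Phases}

Fix a regular $U$. Let
\[
T=\{\eta\in V:\ \eta\cdot c_j=0\text{ for all }j\},\qquad q=\dim T=d-s,
\]
and let $\pi$ be the orthogonal projection on $T$. Condition (R2) gives $\Prob\{\gamma\le x\}\le Cx^\alpha$ and, on $K$, $\min_j|b-c_j|^2\le C\gamma$. Consequently,
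\begin{equation}\label{basic}
\E[1/\gamma]<\infty,\qquad|\pi b|^2\le C\gamma.
\end{equation}
Define symmetric operators $H$ and $W_j$ on $T$ by
\begin{align*}
\eta\cdot H\eta&=\E[\chi_\eps(\gamma)(\eta\cdot b)^2],\\
\max_{b\in K\text{ near }c_j}(\theta^*+\eta)\cdot b&=1+\tfrac12\eta\cdot W_j\eta+o(|\eta|^2).
\end{align*}
The susceptibility $H$ is finite by (\ref{basic}), and it is positive definite since $K$ spans $\R^k$. At a sharp contact, $W_j=0$. The derivation has five steps, whose conclusions are collected at the end of the section.

\step{Step 1: the sites near the contact points.}
Put $\delta=M^{-1/\alpha}$, so that $M\delta\to\infty$. Choose $e_1,\ldots,e_s\in V$ with $e_j\cdot c_l=1$ for $j=l$ and $0$ otherwise. We parametrize $V$ by
\[
\theta=\theta^*+\delta\sum_j\xi_je_j+\sqrt\delta\,\eta,\qquad(\xi,\eta)\in\R^s\times T.
\]
With $u_i=(e_j\cdot b_i)_{j\le s}$, $y_i=\pi b_i/\sqrt\delta$ and $t_i=\gamma_i/\delta$, the gaps are exactly
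\begin{equation}\label{gap}
g_i=\delta\,(t_i-\xi\cdot u_i-\eta\cdot y_i).
\end{equation}
Moreover, $|u_i|\le C$ and $|y_i|^2\le Ct_i$. A site with bounded $t_i$ is close to some $c_j$, and its $u_i$ is close to the $j$th unit vector. We say that it has type $j$.

At a round contact, write $b-c_j=v-\gamma\theta^*/|\theta^*|^2$ with $v\perp\theta^*$. Locally, $K=\{\gamma\ge\frac12v\cdot B_jv+o(|v|^2)\}$, with $B_j$ positive definite. Since $M\delta^{\beta+1+(k-1)/2}=1$, the intensity of the points $(v_i/\sqrt\delta,t_i)$ converges, in $L^1$ on every set $\{t\le t_0\}$, to a multiple of $(t-\frac12v\cdot B_jv)_+^\beta$. The map $\pi:(\theta^*)^\perp\to T$ is onto, because $\theta^*\notin T$. Hence $W_j=\pi B_j^{-1}\pi^{\mathsf T}$ is positive definite. Integrating over the kernel of this map, we find that the points $(y_i,t_i)$ of type $j$ have the limiting intensity
\begin{equation}\label{nu}
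\nu_j(dy\,dt)=\kappa_j'\big(t-\tfrac12y\cdot W_j^{-1}y\big)_+^{\beta'}\,dy\,dt,\qquad\beta'=\alpha-1-\tfrac q2.
\end{equation}
The substitution $y=z+W_j\eta$ shows that, for some $\kappa_j>0$,
\begin{equation}\label{cap}
\nu_j\{t<\xi_j+\eta\cdot y\}=\kappa_j\big(\xi_j+\tfrac12\eta\cdot W_j\eta\big)_+^\alpha.
\end{equation}
At a sharp contact, $|y_i|\le C\sqrt\delta\,t_i$. The limiting intensity is then carried by $y=0$, and (\ref{cap}) holds with $W_j=0$.

As the sites are i.i.d., the points of the different types converge jointly to independent Poisson processes $\Pi_j$ with intensities $\nu_j$. Also, by (\ref{basic}),
\[
\Delta_M=\frac1{\sqrt\delta}\Big(\frac1M\sum_i\ell_{\eps_i}(\gamma_i)\,\pi b_i-\E[\ell_\eps(\gamma)\,\pi b]\Big)
\quad\text{satisfies}\quad\E|\Delta_M|^2\le\frac C{M\delta}\to0.
\]

Our conclusions concern only the law of the disorder for each $M$. By Skorokhod's representation and the transfer theorem \cite{Kall}, we may therefore assume that the following converge almost surely: the point processes, $\Delta_M$, the empirical law of $(\eps_i,b_i)$, and $M^{-1}\sum_i1/\gamma_i$. In Steps 3 and 4 we fix such a realization, and constants may depend on it.

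The last two convergences make $1/\gamma$ uniformly integrable under the empirical laws. Therefore, for $\phi$ continuous on $\{\gamma>0\}$,
\begin{equation}\label{ui}
\frac1M\sum_i\phi_{M,i}\to\E\,\phi(\eps,b),
\end{equation}
whenever $|\phi_{M,i}|\le C/\gamma_i$ and, for each $\tau>0$, $\phi_{M,i}-\phi(\eps_i,b_i)\to0$ uniformly over the sites with $\gamma_i\ge\tau$. The convergence is uniform in any parameter for which these hypotheses are uniform.

\step{Step 2: a limiting quadratic program.}
Consider
\begin{equation}\label{qp}
\Xi=\max\Big\{\rho\cdot\xi-\tfrac12\eta\cdot H\eta:\ \ \xi_j+\eta\cdot y\le t\ \text{ for all }j\text{ and all }(y,t)\in\Pi_j\Big\}.
\end{equation}
For given $\eta$, the best $\xi_j$ is $\min_{\Pi_j}(t-\eta\cdot y)$. The resulting function of $\eta$ is strictly concave and tends to $-\infty$ at infinity. Hence there is a unique solution $(\xi^\circ,\eta^\circ)$, and $\Xi>0$.

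Since $|y|^2\le Ct$, only finitely many constraints matter near the solution. So there are multipliers $x^\circ\ge0$, carried by the points whose constraints are tight, with
\begin{equation}\label{balance}
\sum x^\circ\,(u,y)=(\rho,-H\eta^\circ).
\end{equation}
Here $u$ is the unit vector of the type of the point. By Carath\'eodory's theorem, we may choose the support $I^\circ$ of $x^\circ$ so that its vectors $(u,y)$ are linearly independent. Then $I^\circ$ contains every type, and $s\le|I^\circ|\le d$.

Almost surely, no other constraint is tight. Indeed, $(\xi^\circ,\eta^\circ)$ also solves the program restricted to $I^\circ$. For any fixed finite set of points containing every type, the hyperplanes $t=\xi_j+\eta\cdot y$ of the restricted solution are $\nu_j$--null. The claim follows from the Mecke formula \cite[Theorem 4.4]{LP}. This formula evaluates the mean of a sum over distinct tuples of Poisson points by integrating the tuple against the intensity and adding it to an independent copy of the process.

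\step{Step 3: convergence of the Chernoff parameter.}
Let $G_M(\xi,\eta)=[F_M(\theta)-F_M(\theta^*)]/\delta$, and let $\mathcal B$ be the closed ball of radius $|(\xi^\circ,\eta^\circ)|+1$ about the origin. Choose $t_0\ge1$, not the $t$--coordinate of a Poisson point, so large that $|\xi\cdot u+\eta\cdot y|\le t/2$ on $\mathcal B$ for all sites and Poisson points with $t>t_0$. Call these sites \emph{far}, and the others \emph{near}. The near sites are bounded in number and converge to Poisson points. Write $G_M=G^{\rm far}+G^{\rm near}$, where
\begin{equation}\label{near}
G^{\rm near}=-\frac1{M\delta}\sum_{\rm near}[\psi_{\eps_i}(g_i)-\psi_{\eps_i}(\gamma_i)]
=\frac1{M\delta}\sum_{\rm near}\ln\frac{g_i}{\gamma_i}+o(1).
\end{equation}

In this step, $x_i=\ell_{\eps_i}(g_i)/M$ is a function of $(\xi,\eta)$, and $x_i^0$ is its value at the origin. We claim that, uniformly on $\mathcal B$,
\begin{equation}\label{grad}
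\nabla G^{\rm far}\to(\rho,-H\eta).
\end{equation}
For far sites, $g_i\ge\gamma_i/2$. So (\ref{ui}) and (\ref{kkt}) give
\[
\partial_{\xi_j}G^{\rm far}=e_j\cdot U-\sum_{\rm far}x_i\,e_j\cdot b_i\ \to\ e_j\cdot\big(U-\E[\ell_\eps(\gamma)b]\big)=\rho_j.
\]
Next, (\ref{kkt}) gives $\pi U=\E[\ell_\eps(\gamma)\pi b]$, so that
\[
\nabla_\eta G^{\rm far}=-\Delta_M+\sum_{\rm near}x_i^0y_i-\sum_{\rm far}(x_i-x_i^0)y_i.
\]
The first term tends to zero, and the second is $O(1/(M\delta))$. By the mean value theorem, for some $\hat g_i$ between $g_i$ and $\gamma_i$,
\[
(x_i-x_i^0)y_i=\frac1M\,\chi_{\eps_i}(\hat g_i)\,\big(\sqrt\delta\,\xi\cdot u_i+\eta\cdot b_i\big)\,\pi b_i.
\]
For far sites, $\delta\le\gamma_i$, so by (\ref{basic}) this is at most $C/(M\gamma_i)$ in norm. By (\ref{ui}), the sum tends to $H\eta$, which proves (\ref{grad}). Since $G^{\rm far}(0,0)=0$, it follows that $G^{\rm far}\to\rho\cdot\xi-\frac12\eta\cdot H\eta$ uniformly on $\mathcal B$.

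Now maximize $G_M$ over $\mathcal B$. By (\ref{near}), $G^{\rm near}\le o(1)$ uniformly. Also, $G^{\rm near}\to0$ at the strictly feasible point obtained from $(\xi^\circ,\eta^\circ)$ by lowering every $\xi_j^\circ$ by a small fixed amount. By (\ref{gap}), every limit point of the maximizers is feasible for (\ref{qp}). Together, these facts show that the maximum tends to $\Xi$ and the maximizer tends to $(\xi^\circ,\eta^\circ)$.

For large $M$, the maximizer is thus interior to $\mathcal B$. Its stationarity equation and (\ref{grad}) give
\[
\sum_{\rm near}x_i\,(u_i,y_i)\to(\rho,-H\eta^\circ).
\]
Let $I$ be the set of sites that converge to the points of $I^\circ$. The other near sites converge to points with strictly slack constraints. Hence
\begin{equation}\label{out}
g_i\ge c\gamma_i\ge c^2\delta\qquad\text{for all }i\notin I,
\end{equation}
and in particular $x_i\to0$ for the near sites outside $I$. Linear independence and (\ref{balance}) now imply that $(x_i)_{i\in I}\to x^\circ$.

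Finally, (\ref{ui}) and (\ref{out}) give
\[
\sum_ix_ib_i\to\E[\ell_\eps(\gamma)b]+\sum_j\rho_jc_j=U+\sigma.
\]
So the inactive inequalities in (\ref{kktM}) hold strictly, while the active ones hold with equality by stationarity. The active coordinates of the maximizer are positive for large $M$. By concavity, the point we have found is $\theta_M$. In particular,
\begin{equation}\label{value}
F_M(\theta_M)=F_M(\theta^*)+\delta\,(\Xi+o(1)).
\end{equation}

\step{Step 4: the occupation numbers.}
Under $Q$, the occupation numbers in $I$ fluctuate on the scale $M$. We show that the conditioning pins them down. All bounds on $\{n_i\}$ in this step hold with $P(\cdot\mid\bX)$--probability tending to one.

For $i\notin I$, (\ref{out}) gives $1+m_i\le C/\gamma_i\le C/\delta$. Since $Q\{n_i>u(1+m_i)\}\le e^{-u}$, (\ref{transfer}) yields
\[
\max_{i\notin I}n_i\le C\delta^{-1}\ln M.
\]
The same tail bound and Bernstein's inequality \cite[Theorem 2.8.1]{Ver} give, for real $d_i$ and $u\ge1$,
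\[
Q\Big\{\Big|\sum d_i(n_i-m_i)\Big|>Cu\Big[\sum d_i^2(1+m_i)^2\Big]^{1/2}\Big\}\le2e^{-u}.
\]
We have
\[
\sum_{i\notin I}(1+|y_i|^2)(1+m_i)^2\le\frac C\delta\sum_i\frac1{\gamma_i}\le\frac{CM}\delta.
\]
Taking $u$ to be a large multiple of $\ln M$ and using (\ref{transfer}), we get
\begin{equation}\label{bulk}
\sum_{i\notin I}\eps_i(n_i-m_i)\,(1,u_i,y_i)=O\big(\sqrt{M/\delta}\,\ln M\big).
\end{equation}
By (\ref{ui}), the first coordinate gives $M^{-1}\sum_{i\notin I}\eps_in_i\to\E\,\ell_\eps(\gamma)$.

By the second part of (\ref{transfer}), the active coordinates of $Y-MU$ are $O(\ln M)$. These coordinates have $Q$--mean zero, and $e_j\in V$, $T\subset V$. Hence
\[
\sum_{i=1}^M\eps_i(n_i-m_i)\,(u_i,y_i)=O\big(\delta^{-1/2}\ln M\big).
\]
Subtract (\ref{bulk}). The vectors $(u_i,y_i)$, $i\in I$, converge to linearly independent vectors, and so
\begin{equation}\label{pin}
|n_i-m_i|\le C\sqrt{M/\delta}\,\ln M=o(M),\qquad i\in I.
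\end{equation}
Note also that $I=\{i:m_i>M/\ln M\}$ for large $M$.

\step{Step 5: the law of the fragments.}
Let $N_j$ be the number of points of type $j$ in $I^\circ$. Write their multipliers as $\rho_jw_{jl}$, $l=1,\ldots,N_j$, in a uniformly random order, so that $\sum_lw_{jl}=1$. We drop the superscript $\circ$ and set
\[
R_j=\xi_j+\tfrac12\eta\cdot W_j\eta,\qquad H_\rho=H+\sum_j\rho_jW_j.
\]
A sharp type decouples from the rest of (\ref{qp}). It has $N_j=1$, and $R_j$ is its lowest $t$--coordinate, so that $\kappa_jR_j^\alpha$ is standard exponential. In the following computation, $j$ therefore runs over the round types only.

Fix $r=(r_j)$ with $r_j\ge1$ and $\sum_j(r_j-1)\le q$. Consider a tuple $(y_{jl},t_{jl})$, $l\le r_j$, with linearly independent vectors $(u,y)$. It equals $I^\circ$ exactly when two conditions hold. First, its restricted program has positive multipliers at all its points. Second, no Poisson point violates the restricted solution. By (\ref{cap}), the second condition has probability $\exp\{-\sum_j\kappa_jR_j^\alpha\}$.

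To parametrize the tuples that satisfy the first condition, let
\[
z_{jl}=y_{jl}-W_j\eta,\qquad h_{jl}=t_{jl}-\tfrac12y_{jl}\cdot W_j^{-1}y_{jl}.
\]
Tightness of the constraints and (\ref{balance}) become
\begin{equation}\label{param}
h_{jl}=R_j-\tfrac12z_{jl}\cdot W_j^{-1}z_{jl},\qquad
\eta=-H_\rho^{-1}\sum_{j,l}\rho_jw_{jl}z_{jl}.
\end{equation}
Let $Z$ be the matrix with columns $z_{jl}-z_{j1}=y_{jl}-y_{j1}$, $l\ge2$. Linear independence means that $Z$ has full column rank. The solution and the multipliers are unique, so (\ref{param}) defines a bijection between these tuples and the triples $(z,w,R)$ with $Z$ of full column rank and each $w_j$ in the open simplex. We use $w_{jl}$, $l\ge2$, as coordinates, and compute the Jacobian in two stages.

At fixed $(w,R)$, the map $z\mapsto y$ is linear. By Sylvester's determinant identity and $\sum_lw_{jl}=1$, its determinant is
\[
\det\Big(1-H_\rho^{-1}\sum_j\rho_jW_j\Big)=\frac{\det H}{\det H_\rho}.
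\]
At fixed $y$, we have $\eta=-H^{-1}\sum\rho_jw_{jl}y_{jl}$. Thus $\partial h_{jl}/\partial R_{j'}$ is $1$ for $j=j'$ and $0$ otherwise, and
\[
\frac{\partial h_{jl}}{\partial w_{j'l'}}=-\rho_{j'}\,z_{jl}\cdot H^{-1}(z_{j'l'}-z_{j'1}).
\]
Subtracting row $(j,1)$ from the rows $(j,l)$, $l\ge2$, shows that the map $(w,R)\mapsto h$ has absolute determinant $\prod_j\rho_j^{r_j-1}\det(Z^{\mathsf T}H^{-1}Z)$. The passage from $(y,h)$ to $(y,t)$ preserves volume.

By the Mecke formula and (\ref{nu}), the density of $(z,w,R)$ on the event $\{N_j=r_j\text{ for all }j\}$ is therefore
\begin{equation}\label{density}
\frac{\det H}{\det H_\rho}\,\det(Z^{\mathsf T}H^{-1}Z)\,
\prod_j\Bigg[\frac{\rho_j^{r_j-1}}{r_j!}\,e^{-\kappa_jR_j^\alpha}
\prod_{l=1}^{r_j}\kappa_j'\big(R_j-\tfrac12z_{jl}\cdot W_j^{-1}z_{jl}\big)_+^{\beta'}\Bigg].
\end{equation}
This expression does not involve $w$. Given $r$, the vectors $w_j$ are thus independent and uniform on their simplices. Scaling $z_{jl}$ by $\sqrt{R_j}$ leaves the factor $R_j^{r_j\alpha-1}e^{-\kappa_jR_j^\alpha}$, so the variables $\kappa_jR_j^\alpha$ are independent and $\mathrm{Gamma}(r_j)$ distributed. The value of the program is
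\begin{equation}\label{xi}
\Xi=\sum_{j=1}^s\rho_jR_j-\tfrac12\eta\cdot H_\rho\eta,
\end{equation}
with $\eta$ given by (\ref{param}), and with the sharp types included in the sum.

Integrating (\ref{density}) gives
\[
\Prob\{N_j=r_j\text{ for all }j\}=C_r\,\frac{\det H}{\det H_\rho}\prod_j\rho_j^{r_j-1},
\]
where $C_r$ does not depend on $\rho$. There is no need to evaluate $C_r$ directly. The program (\ref{qp}) makes sense for every positive vector $\rho$, with the same $H$ and the same Poisson processes, and the probabilities always add up to one. Hence
\[
\sum_rC_r\prod_j\rho_j^{r_j-1}=\frac{\det(H+\sum_j\rho_jW_j)}{\det H}
\]
identically in $\rho$. Replacing $\rho_j$ by $\omega_j\rho_j$ in this identity gives the generating function of $(N_j)$.

\medskip
We can now state what Steps 1--5 have proved. Determinants on a zero--dimensional space are equal to one.

\step{Theorem.} {\it Let $U$ be regular, and let $I=\{i:m_i>M/\ln M\}$. Let $N_{j,M}$ be the number of sites in $I$ whose nearest contact point is $c_j$. As $M\to\infty$, the following hold.
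\begin{enumerate}
\item[(a)] \emph{The sites of $I$ are the fragments.} The conditional probability, given $\bX$, that
\[
\max_{i\in I}\Big|\frac{\eps_in_i}M-x_i\Big|\le M^{-\frac{\alpha-1}{2\alpha}}\ln^2M
\quad\text{and}\quad
\max_{i\notin I}n_i\le M^{1/\alpha}\ln^2M
\]
tends to one, in probability with respect to the disorder. In the same sense, the load outside $I$, divided by $M$, tends to the critical value $\E\,\ell_\eps(\gamma)$. The points $b_i$, $i\in I$, approach the contact points.

\item[(b)] \emph{Their number.} The vector $(N_{j,M})$ converges in distribution to $(N_j)$, where
\begin{equation}\label{main}
\E\prod_{j=1}^s\omega_j^{N_j-1}=\frac{\det\big(H+\sum_j\omega_j\rho_jW_j\big)}{\det\big(H+\sum_j\rho_jW_j\big)}.
\end{equation}
In particular, the total $N=\sum_jN_j$ is distributed as $s$ plus a sum of $d-s$ independent Bernoulli variables, whose parameters are the eigenvalues of $H_\rho^{-1}\sum_j\rho_jW_j$.

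\item[(c)] \emph{Their shares.} Jointly with (b), the vectors of shares $x_i/\rho_j$ of the fragments at $c_j$, listed in the order of the site indices, converge in distribution. Given $(N_j)$, the limits are independent and uniform on the simplices $\{w\in\R_+^{N_j}:\sum_lw_l=1\}$.

\item[(d)] \emph{The probability.} Jointly with (b) and (c),
\[
\frac{-\ln P(\bX)-MF_M(\theta^*)}{M^{1-1/\alpha}}\longrightarrow\Xi
\]
in distribution, where the law of $\Xi>0$ is given by (\ref{density}) and (\ref{xi}).
\end{enumerate}}

Part (a) is Step 4. Parts (b) and (c) follow from Steps 3 and 5, since the sites are exchangeable. For the last assertion of (b), take all $\omega_j$ equal and factor the determinant. Part (d) follows from (\ref{chern}) and (\ref{value}).

Two comments complete the picture.
\begin{enumerate}
\item The laws in (b) and (c) involve neither $\alpha$ nor the constants $\kappa_j$. These affect the limit laws only through the bulk quantities $H$ and $\rho_j$.
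\item The term $MF_M(\theta^*)$ is a sum of i.i.d.\ variables with finite variance, and its mean is $MJ(U)$. For $\alpha>2$, it may therefore be replaced by $MJ(U)$ in (d). The leading correction to the rate function is then $M^{-1/\alpha}\Xi$.
\end{enumerate}

\section{Applications}

We begin with the phase diagram. Let $K$ be a convex body with $C^2$ boundary and positive curvature. Let $b$ have density $f(b)\,\mathrm{dist}(b,\partial K)^\beta$, where $f$ is continuous and positive, $\beta>-1$, and $\beta+(k+1)/2>1$. There is then at most one contact point, and it is round. A phase is specified by $A$ and by the presence or absence of a condensate, which requires $A\neq\emptyset$. All $2^{k+1}-1$ possibilities occur, as one sees by choosing $\theta^*$, $\rho$ and $\sigma$ and defining $U$ by (\ref{kkt}). For $k=2$, these correspond to the seven phases of \cite{MK}. The theorem applies throughout each condensed phase, off its boundaries, and every value $N=1,\ldots,d$ has positive probability.

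The law (\ref{main}) can also be seen in a single sample. Let $O$ be a measurable set of finite volume, consisting of regular thresholds with $d\ge2$. Then, in probability,
\[
\mathrm{vol}\{U\in O:\ |I|=r\}\longrightarrow\int_O\Prob_U\{N=r\}\,dU.
\]
Indeed, the mean converges by dominated convergence. By (\ref{kkt}), the thresholds with a given contact point lie in an affine space of dimension at most $k-d+1<k$. Almost every pair of thresholds thus has distinct contact points. For such a pair, the limiting Poisson processes are independent, so the covariance of the two indicators tends to zero. Hence the variance of the volume tends to zero. The two--dimensional condensed phase therefore divides into a one--fragment part and a two--fragment part, with computable areas.

Next, let $K$ be the unit ball, and let the law of $(\eps,b)$ be invariant under rotations of $b$. Let $U$ have positive coordinates, and suppose that
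\[
|U|>U_c=\E[\ell_\eps(1-\hat U\cdot b)\,\hat U\cdot b],\qquad\hat U=U/|U|.
\]
Then $\theta^*=c_1=\hat U$, $\rho=|U|-U_c$, and $W$ is the identity. For a unit vector $\eta\in T$, integration by parts along the circles parallel to the plane of $\hat U$ and $\eta$ gives
\[
\E[\chi_\eps(\gamma)(\eta\cdot b)^2]=\E[\ell_\eps(\gamma)\,\hat U\cdot b]=U_c.
\]
So every Bernoulli parameter equals $\rho/(U_c+\rho)$, which proves (\ref{binom}).

We now return to the queues of Section 2. By Jackson's theorem \cite{Jackson}, the stationary queue lengths of a stable open network of exponential single--server queues are independent and geometric. The map $(\lambda,\mu)\mapsto b=(1,1/\mu)/\ln(\mu/\lambda)$ is a diffeomorphism from $\{0<\lambda<\mu\}$ onto the open positive quadrant. Suppose that the rates have a positive continuous density on the preimage of a body $K$ as above. Then $\beta=0$ and $\alpha=3/2$, and (\ref{main}) with $d=2$ is (\ref{two}). Here $\eps$ is a continuous function of $b$, so the shares of the load are also, in the limit, the shares of the jammed customers. Every queue outside the jam holds at most $M^{2/3}\ln^2M$ customers.

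Finally, consider the weights $a=(u(p),v(p))$ of \cite{MK}. Take $u$ and $v$ to be positive, non--decreasing, continuously differentiable and not proportional. Let the $p_i$ be i.i.d.\ on an interval $[p_0,p_m]\subset(0,1)$, with a density asymptotic to a positive multiple of $(p_m-p)^{\alpha-1}$ at $p_m$, where $\alpha>1$. For non--zero $\theta\ge0$, the function $\theta\cdot a/\ln(1/p)$ has a positive derivative in $p$. The only possible contact is therefore at $p_m$, and it is sharp. The theorem gives $N=1$ in the interior of all three condensed phases, which confirms the single--site description of \cite{MK} for such rates. Fragmentation appears once the contact is round.

The theorem does not cover the boundaries between phases, contact points with different exponents, or lattice spectra, on which many constraints can be tight at once.

\section*{Appendix}

Here we prove the auxiliary estimate used in Section 3. It belongs to a familiar type of approximate log--concavity bound (compare \cite{Barv}), and we claim no novelty for it.

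{\it Let $n_1,\ldots,n_M$ be independent geometric variables under $Q$, with means at most an integer $L\ge\max(M,2)$. Let $|a_i|_\infty\le D$. Then
\[
Q\{|Y-E_QY|_\infty\le C\}\ge L^{-C},
\]
where $C$ depends only on $k$ and $D$.}

We may assume that $L$ is large. Let $\Omega=\{0,\ldots,L^2\}^M$. Call $x\in\R^k$ \emph{$(r,p)$--reachable} if $Q\{n\in\Omega,\ |Y-x|_\infty\le r\}\ge p$. We first show that if $x$ is $(r,p)$--reachable and $x'$ is $(r',p')$--reachable, then
\begin{equation}\label{mid}
\frac{x+x'}2\ \text{ is }\ \Big(\frac{r+r'}2+kD,\ \sqrt{pp'/\Gamma}\Big)\text{--reachable},
\qquad\Gamma=2[M(L^2+1)+1]^k.
\end{equation}

We use the Hobby--Rice theorem \cite{HR}: given $k$ integrable functions on an interval, some $\pm1$--valued function with at most $k$ sign changes is orthogonal to all of them. For $n,n'\in\Omega$, apply it to the coordinates of the step function equal to $a_i(n_i-n_i')$ on $(i-1,i]$. Let $\tau_i$ be the length of the part of $(i-1,i]$ where the sign is $+1$, and put
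\[
\tilde n_i=\lfloor\tau_in_i+(1-\tau_i)n_i'\rfloor,\qquad\tilde n'=n+n'-\tilde n.
\]
Both configurations belong to $\Omega$. Rounding affects at most $k$ sites, so $Y(\tilde n)$ and $Y(\tilde n')$ are within $kD$ of $[Y(n)+Y(n')]/2$. Since the variables are geometric, $Q(\tilde n)Q(\tilde n')=Q(n)Q(n')$.

The pair $(n,n')$ is determined by $(\tilde n,\tilde n')$, the initial sign, the list of sites containing the sign changes, and the values of $n$ at those sites. The map is thus at most $\Gamma$--to--one. Summing over the pairs with $Y(n)$ near $x$ and $Y(n')$ near $x'$ proves (\ref{mid}).

Now let both ends of a segment be $(r,p)$--reachable. We use the standard dyadic argument for approximately midconvex functions \cite{NN}. Every dyadic point of the segment is the midpoint of an endpoint and a dyadic point of smaller depth. By induction, (\ref{mid}) shows that all of them are $(r+2kD,p/\Gamma)$--reachable. Since $\Omega$ is finite, this property passes to limits, and it holds on the whole segment. By Carath\'eodory's theorem, every convex combination of $(r,p)$--reachable points is then $(r+2k^2D,p/\Gamma^k)$--reachable.

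Finally, partition the range of $Y$ on $\Omega$ using at most $L^{C_1}$ unit cubes. Call a cube heavy if $Q\{n\in\Omega,\ Y\in\text{cube}\}\ge L^{-C_1-10}$. Let $\mathcal G$ be the event that $n\in\Omega$ and $Y$ lies in a heavy cube. Then
\[
Q(\mathcal G^c)\le Le^{-L/2}+L^{-10}\le2L^{-10}.
\]
Each coordinate of $Y$ has variance at most $2D^2L^3$, so the Cauchy--Schwarz inequality gives $|E_Q[Y\mid\mathcal G]-E_QY|_\infty\le1$. The point $E_Q[Y\mid\mathcal G]$ is within $1/2$ of a convex combination of centers of heavy cubes, and these centers are $(1/2,L^{-C_1-10})$--reachable. Hence $E_QY$ is $(2+2k^2D,\ L^{-C_1-10}\Gamma^{-k})$--reachable, which is the required estimate.

\end{document}
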